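\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title[Reduction of structure by averaging]
{Reduction of structure to a finite subgroup by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group scheme with isotrivial radical over a
semilocal ring $k$. Chernousov, Gille and Reichstein found a maximal
torus $T$ and a finite subgroup $S \subset N_G(T)$ such that every
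$N_G(T)$-torsor reduces to $S$, provided that the generalized Galois
covers of its base have trivial Picard groups. They also treated
disconnected groups over $\bbZ$ and over algebraically closed fields.
We give a short proof of all three cases. One explicit formula
produces a morphism to $T$ from each of these torsors. Its fiber
over $1$ is the group $S$ when the torsor is $N_G(T)$ itself, and is
the required $S$-torsor in general.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be an affine group scheme over a commutative ring $k$. Many
questions about $G$-torsors become easier once it is known that these
torsors are induced from one fixed finite subgroup of $G$.
Chernousov, Gille and Reichstein constructed such subgroups over
fields in~\cite{cgr1} and over rings in~\cite{cgr2}. This note gives
a short and direct proof of the main theorem of~\cite{cgr2}.

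Following that paper, we call $X' \to X$ a {\em generalized Galois
cover} if it is a torsor under a twisted finite constant $X$-group,
that is, under a form of a finite constant group. The theorem concerns
the schemes $X$ for which
\begin{equation} \label{e.C}
\text{all generalized Galois covers of $X$ have trivial Picard group.}
\end{equation}
The spectrum of a semilocal ring is an example, because a finite
algebra over a semilocal ring is again semilocal. As in~\cite{cgr2},
the {\em Weyl group} of a possibly disconnected group $G$ with maximal
torus $T$ is $N_G(T)/T$.

\begin{thm}[{\cite[Theorem 1.2]{cgr2}}] \label{thm1}
Let $G$ be a smooth affine $k$-group scheme with reductive identity
component $G^0$. Suppose that we are in one of three situations:

\smallskip
(a) $k$ is an algebraically closed field;

\smallskip
(b) $k = \bbZ$, the group $G^0$ is split, and the Weyl groups of the
geometric fibers of $G$ all have the same order;

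\smallskip
(c) $k$ is semilocal, $G = G^0$, and $\rad(G)$ is isotrivial, i.e.,
split by a finite \'etale cover of $\Spec(k)$.

\smallskip
\noindent
Then one can find a maximal $k$-torus $T$ of $G$ and a finite
$k$-subgroup $S$ of $N_G(T)$ with the following properties.
\begin{enumerate}
\item $S$ has a finite normal $k$-subgroup of multiplicative type
with twisted constant quotient.
\item $H^1(X, S) \to H^1(X, N_G(T))$ is onto whenever the $k$-scheme
$X$ satisfies~\eqref{e.C}.
\end{enumerate}
\end{thm}

When $\Spec(k)$ is connected, our $S$ is an extension of the Weyl
group $W$ by the $nd$-torsion subgroup of $T$. Here $n = |W|$, and $d$
is the degree of a Galois cover of $k$ splitting $T$; in cases (a)
and (b), $d = 1$. (Over a disconnected base, ``twisted constant''
in (1) is understood component by component.)

A standard argument, recalled in \S\ref{sect.thm2}, passes from
$N_G(T)$ to $G$ and gives the next two statements. The second is
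\cite[Corollary 1.4]{cgr2} with a smaller group $S$; see
Remark~\ref{rem.size}.

\begin{thm}[{\cite[Theorem 1.3]{cgr2}}] \label{thm2}
In case (c) of Theorem~\ref{thm1}, every $G$-torsor over a semilocal
$k$-algebra reduces to $S$.
\end{thm}

\begin{cor} \label{cor1}
In case (a) of Theorem~\ref{thm1}, let $r$ be the rank of $G$ and $n$
the order of its Weyl group. Then $G$ has a finite subgroup scheme $S$
of order $n^{r+1}$ such that $H^1(K, S) \to H^1(K, G)$ is onto for all
fields $K/k$. For perfect $K$, with separable closure $K_s$, this is
the map of Galois cohomology sets induced by $S(k) \subset G(K_s)$.
\end{cor}

The proof of Theorem~\ref{thm1} in~\cite{cgr2} starts from a finite
subgroup of $N = N_G(T)$ mapping onto $W$. It is obtained from group
cohomology in case (a), and as the schematic closure of $N(\bbZ)$ in
case (b). This subgroup is enlarged so as to kill an obstruction in a
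twisted $H^2$, and the fibers of $H^1(X,N) \to H^1(X,W)$ are then
analyzed by twisting. Case (c) takes four further steps, through split
adjoint, quasi-split adjoint, adjoint and reductive groups. The recent
variants over $\bbZ$ due to Gille and Parimala~\cite[\S 3]{GP}, which
also allow infinite component groups, use the same obstruction and
twisting arguments. Over fields, finite subgroups meeting every
connected component have been studied by Borel and Serre~\cite{BS},
Brion~\cite{Br} and Lucchini Arteche~\cite{LA1, LA2}, among others.
The exponent $nd$ already occurs in~\cite{LA1, LA2}, where it comes
from restriction and corestriction.

We replace the steps of~\cite{cgr2} just described by the
formula~\eqref{e.F} and the identity~\eqref{e.key}, which yield the
subgroup and the reduction of structure at the same time. No auxiliary
finite subgroup, $H^2$, twisting or classification of reductive groups
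is involved. The hypotheses (a)--(c) serve only to ensure that $T$
exists and is isotrivial, that $W$ is finite \'etale, and that
$\Spec(k)$ satisfies~\eqref{e.C}.

The averaging device is classical. For abstract groups, the map $c$ of
\S\ref{sect.main} is the crossed homomorphism used in the transfer
proof, usually attributed to Wielandt, of the theorems of
Schur--Zassenhaus and Gasch\"utz; see~\cite[\S 3B]{I}
and~\cite[\S 3.3]{KS}. The idea of exploiting~\eqref{e.C} on the cover
that appears in Lemma~\ref{lem.weight} is taken from~\cite{cgr2}. What
is new here, as far as we know, is to apply the transfer formula to a
torsor as well as to the group.

\section{Preliminaries}
\label{sect.prel}

Torsors are right torsors. Torsors, quotients, exact sequences and the
word ``locally'' refer to the fppf topology unless we say otherwise.
We define morphisms by their effect on points with values in an
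arbitrary $k$-scheme $U$. An $N$-torsor $E$ over $X$ {\em reduces} to
a subgroup $S \subset N$ if its class comes from $H^1(X,S)$. This is
so if $E$ contains an $S$-stable subsheaf $P$ which is an $S$-torsor,
since then $P \times^S N \simeq E$.

If $T$ is a torus of rank $r$ and $m \geq 1$, then $t \mapsto t^m$ is
an epimorphism of sheaves. Its kernel ${}_mT$ is of multiplicative
type and is finite locally free of order $m^r$.

Let $Z \to U$ be finite \'etale of degree $n$ and let
$\varphi \colon Z \to T$ be a $k$-morphism. \'Etale locally on $U$,
the scheme $Z$ is a disjoint union of sections $z_1, \dots, z_n$. The
product $\varphi(z_1) \cdots \varphi(z_n)$ does not depend on their
numbering, so it descends to an element
\[ \prod_{z \in Z} \varphi(z) \in T(U) \, . \]
This is the usual norm. It commutes with base change in $U$ and obeys
the ordinary rules for products with $n$ factors, since these can be
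checked \'etale locally.

The following standard facts will be used only in
\S\S\ref{sect.ab}--\ref{sect.thm2}.

\begin{enumerate}
\item[(F1)] The normalizer $N$ of a subtorus $T$ in a smooth affine
group scheme is a smooth closed subgroup
\cite[Proposition 2.1.2]{C}. If $T$ is split, then $N/T$ is affine and
finitely presented over the base \cite[VIII, \S 5]{SGA3}.

\smallskip
\item[(F2)] A separated \'etale morphism of finite type is finite if
all of its geometric fibers have the same number of points
\cite[18.2.8, 18.2.9]{EGA}.

\smallskip
\item[(F3)] Let $T$ be a maximal torus of a reductive group scheme
$G$. (Reductive groups have connected fibers.) Then $(G,T)$ is \'etale
locally split \cite[XXII.2.3]{SGA3}, every maximal torus of $G$ is
\'etale locally conjugate to $T$, and $N_G(T)/T$ is finite \'etale
\cite[Theorem 3.2.6, Proposition 3.2.8]{C}.

\smallskip
\item[(F4)] (Grothendieck) Over a semilocal ring, every reductive
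group scheme has a maximal torus \cite[XIV.3.20 and footnote]{SGA3}.
\end{enumerate}

\section{The main step in the proof of Theorem~\ref{thm1}}
\label{sect.main}

All three cases of Theorem~\ref{thm1} are instances of the next
statement.

\begin{prop} \label{prop.main}
Let $k$ be a ring whose spectrum satisfies~\eqref{e.C}, and let
\[ 1 \to T \to N \to W \to 1 \]
be an exact sequence of affine $k$-groups. Assume that $W$ is twisted
finite constant of order $n$, and that $T$ is a torus which splits
over a Galois cover $k'/k$ of degree $d$. Put $m = nd$. Then $N$ has a
finite locally free closed subgroup $S$, an extension of $W$ by
${}_mT$, such that every $N$-torsor over a $k$-scheme
satisfying~\eqref{e.C} reduces to $S$.
\end{prop}

Condition~\eqref{e.C} enters only through the following lemma.

\begin{lem} \label{lem.weight}
Let $E$ be an $N$-torsor over a $k$-scheme $X$ satisfying~\eqref{e.C}.
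Then there is a $k$-morphism $f \colon E \to T$ such that
$f(et) = f(e) \, t^d$ for all points $e$ of $E$ and $t$ of $T$.
\end{lem}

\begin{proof}
Let $Z = \Spec(k')$, with Galois group $\Gamma$. The scheme
$Y = (E/T) \times_k Z$ is a $(W \times \Gamma)$-torsor over $X$, so
$\Pic(Y) = 0$. Since $T$ is split over $Y$, the $T$-torsor
$E \times_k Z \to Y$ is trivial. Hence there is a morphism
$f' \colon E \times_k Z \to T$ with $f'(et, z) = f'(e,z) \, t$. Take
$f(e) = \prod_{z \in Z} f'(e,z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.main}]
Apply the lemma to the trivial torsor $N$ over $\Spec(k)$, and fix the
resulting morphism $f_0 \colon N \to T$ once and for all.

Now let $E \to X$ and $f$ be as in the lemma. For points $e$ of $E$
and $g$ of $N$, the element $f(eg) f_0(g)^{-1}$ of $T$ is unchanged
when $g$ is replaced by $gt$ with $t$ in $T$. The same is true of the
action of $g$ on $T$ by conjugation. We may therefore define a
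morphism $F \colon E \to T$ by
\begin{equation} \label{e.F}
F(e) = \prod_{gT \in W} g \, f(eg) f_0(g)^{-1} g^{-1} \, .
\end{equation}
For $e \in E(U)$, the product is the norm along $W_U \to U$, as in
\S\ref{sect.prel}. In the special case $(E, f) = (N, f_0)$ we write
$c \colon N \to T$ in place of $F$. Thus $c$ depends only on $f_0$.

Let $h$ be a point of $N$. Inserting $f_0(hg)^{-1} f_0(hg)$ into each
factor of $F(eh)$, we get
\[
F(eh) = \prod_{gT \in W} g \, f(ehg) f_0(hg)^{-1} g^{-1} \cdot
        \prod_{gT \in W} g \, f_0(hg) f_0(g)^{-1} g^{-1} \, .
\]
The second product is $c(h)$. In the first we substitute $h^{-1}g$
for $g$, which permutes $W$. The result is
\begin{equation} \label{e.key}
F(eh) = h^{-1} F(e) \, h \cdot c(h) \, .
\end{equation}
If $t$ is a point of $T$, then
$f_0(tg) = f_0(g) \, (g^{-1} t g)^d$. So each of the $n$ factors of
$c(t)$ equals $t^d$, and
\begin{equation} \label{e.T}
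c(t) = t^m \, , \qquad F(et) = F(e) \, t^m \, .
\end{equation}

Consider the closed subschemes
\[ S = c^{-1}(1) \subset N \qquad \text{and} \qquad
   P = F^{-1}(1) \subset E \, . \]
We have $c(1) = 1$, and~\eqref{e.key} applied to $(N, f_0)$ reads
$c(gh) = h^{-1} c(g) h \cdot c(h)$. Hence
$t * h = h^{-1} t h \cdot c(h)$ is a right action of $N$ on the scheme
$T$. The stabilizer of $1$ is $S$, so $S$ is a $k$-subgroup of $N$.

Points of $T$ have $m$-th roots locally. By~\eqref{e.T}, every point
of $E$ can therefore locally be moved into $P$ by an element of $T$.
For $(N, f_0)$, this says that $S \to W$ is an epimorphism, and
by~\eqref{e.T} its kernel is ${}_mT$. In particular, $S$ is an
${}_mT$-torsor over $W$, and so is finite locally free over $k$.

For a general $(E, f)$, it says that $P \to X$ has sections locally.
If $e$ is such a local section, then $F(eh) = c(h)$ by~\eqref{e.key},
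so $eh$ lies in $P$ exactly when $h$ lies in $S$. Thus $P$ is an
$S$-torsor over $X$, and $E$ reduces to $S$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}(a) and (b)}
\label{sect.ab}

Here $\Pic(k) = 0$, and every finite \'etale $k$-scheme is a disjoint
union of copies of $\Spec(k)$; for $k = \bbZ$ this is Minkowski's
theorem. Hence $\Spec(k)$ satisfies~\eqref{e.C}.

Choose a split maximal torus $T$ of $G^0$, and put $N = N_G(T)$ and
$W = N/T$. By (F1), $N$ is smooth and affine, and hence so is $W$. The
geometric fibers of $W$ are the Weyl groups of the geometric fibers of
$G$. They are finite, so $W$ is \'etale. They all have the same order,
so $W$ is finite by (F2), and therefore constant.
Proposition~\ref{prop.main} now applies with $k' = k$ and $d = 1$.
\qed

\begin{remark} \label{rem.size}
In case (a), the group constructed in~\cite{cgr2} meets $T$ in
${}_{n^2}T$. As explained in \cite[Remark 4.1]{cgr2}, the exponent was
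raised from $n$ to $n^2$ in order to repair an argument
in~\cite{cgr1}. The proof above shows that $n$ is enough, for a
suitable choice of $S$.
\end{remark}

\section{Proof of Theorem~\ref{thm1}(c)}
\label{sect.c}

The ring $k$ is a finite product of semilocal rings with connected
spectra. Condition~\eqref{e.C} passes to open and closed subschemes,
because a generalized Galois cover of such a subscheme can be extended
by a trivial cover of its complement. So we may construct $T$ and $S$
over each factor separately, and assume that $\Spec(k)$ is connected.

By (F4), $G$ has a maximal torus $T$. Its normalizer $N$ is affine by
(F1). By (F3), $W = N/T$ is finite \'etale, hence twisted finite
constant. Being semilocal, $\Spec(k)$ satisfies~\eqref{e.C}. To apply
Proposition~\ref{prop.main}, it remains to split $T$ by a Galois
cover. That this can be done is known (see~\cite[Corollary 5.1]{G});
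we include a direct argument.

Since $(G,T)$ is \'etale locally split, its coroots form a finite
\'etale $k$-scheme. Choose a connected Galois cover $k'/k$ which
splits both this scheme and the isotrivial torus $\rad(G)$. Over $k'$
the coroots are homomorphisms
$\lambda_1, \dots, \lambda_s \colon \bbG_m \to T_{k'}$, and
\[
D = \rad(G)_{k'} \times \bbG_m^s \longrightarrow T_{k'} \, , \qquad
(z, x_1, \dots, x_s) \mapsto z \, \lambda_1(x_1) \cdots \lambda_s(x_s)
\]
is surjective on geometric fibers. The torus $D$ is split; let
$\Lambda$ be its character lattice. Dually, the character sheaf $M$ of
$T_{k'}$ embeds in the constant \'etale sheaf $\Lambda$. As $M$ is
locally constant of finite rank, its stalk at a point of $\Spec(k')$,
viewed as a subgroup of $\Lambda$, is a locally constant function of
that point. By connectedness this function is constant. Hence $M$ is a
constant sheaf, that is, $T_{k'}$ is split.
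\qed

\section{Proof of Theorem~\ref{thm2} and Corollary~\ref{cor1}}
\label{sect.thm2}

We use the well-known correspondence between maximal tori and
reductions to $N = N_G(T)$; cf.~\cite[\S 5]{cgr2}. Let $R$ be a
semilocal $k$-algebra in case (c), or a field containing $k$ in case
(a). Let $E$ be a $G$-torsor over $R$, and let $G' = \Aut_G(E)$. A
point $e$ of $E$ determines an isomorphism $\iota_e \colon G \to G'$,
sending $g$ to the automorphism that takes $e$ to $eg$. These
isomorphisms satisfy $\iota_{eh}(g) = \iota_e(hgh^{-1})$.

The group $(G')^0$ is a form of $G^0$, so it has a maximal torus $T'$
by (F4). Let $E' \subset E$ be the subsheaf of points $e$ with
$\iota_e(T) = T'$. It has sections locally, by the conjugacy statement
in (F3). If $e$ is a point of $E'$, then $eh$ lies in $E'$ exactly
when $h$ normalizes $T$. Thus $E'$ is an $N$-torsor. Since $\Spec(R)$
satisfies~\eqref{e.C}, Theorem~\ref{thm1} shows that $E'$ reduces to
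$S$, and hence so does $E$. This proves Theorem~\ref{thm2} and the
surjectivity in Corollary~\ref{cor1}.

In case (a), $S$ is an extension of $W$ by ${}_nT$, so its order is
$n^{r+1}$. If $K$ is perfect, then $K_s$ is algebraically closed, and
all torsors under $S$ or $G$ over $K$ split over $K_s$. Both sets
$H^1$ are then Galois cohomology sets. Finally, $S(K_s) = S(k)$
because $S$ is finite over the algebraically closed field $k$.
\qed

\begin{thebibliography}{CGR2}

\bibitem[BS]{BS} A. Borel, J.-P. Serre, {\em Th\'eor\`emes de finitude
en cohomologie galoisienne}, Comment. Math. Helv. {\bf 39} (1964),
111--164.

\bibitem[Br]{Br} M. Brion, {\em On extensions of algebraic groups with
finite quotient}, Pacific J. Math. {\bf 279} (2015), 135--153.

\bibitem[CGR1]{cgr1} V. Chernousov, P. Gille, Z. Reichstein,
{\em Resolving $G$-torsors by abelian base extensions}, J. Algebra
{\bf 296} (2006), 561--581.

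\bibitem[CGR2]{cgr2} V. Chernousov, P. Gille, Z. Reichstein,
{\em Reduction of structure for torsors over semilocal rings},
Manuscripta Math. {\bf 126} (2008), 465--480; arXiv:0710.2064.

\bibitem[C]{C} B. Conrad, {\em Reductive group schemes}, in: Autour
des sch\'emas en groupes, Vol.~I, Panor. Synth\`eses {\bf 42/43},
Soc. Math. France, 2014, 93--444.

\bibitem[EGA]{EGA} A. Grothendieck, J. Dieudonn\'e,
{\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme
partie}, Publ. Math. IH\'ES {\bf 32} (1967).

\bibitem[G]{G} P. Gille, {\em When is a reductive group scheme
linear?}, arXiv:2103.07305.

\bibitem[GP]{GP} P. Gille, R. Parimala, {\em Local-global principle
for over semiglobal fields}, arXiv:2406.17355.

\bibitem[I]{I} I. M. Isaacs, {\em Finite group theory}, Graduate
Studies in Mathematics {\bf 92}, Amer. Math. Soc., 2008.

\bibitem[KS]{KS} H. Kurzweil, B. Stellmacher, {\em The theory of
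finite groups. An introduction}, Universitext, Springer, 2004.

\bibitem[LA1]{LA1} G. Lucchini Arteche, {\em Groupe de Brauer non
ramifi\'e alg\'ebrique des espaces homog\`enes}, Transform. Groups
{\bf 20} (2015), 463--493.

\bibitem[LA2]{LA2} G. Lucchini Arteche, {\em Extensions of algebraic
groups with finite quotient and nonabelian $2$-cohomology},
arXiv:1503.06582.

\bibitem[SGA3]{SGA3} M. Demazure, A. Grothendieck (eds.),
{\em Sch\'emas en groupes}, Lecture Notes in Math. {\bf 151--153},
Springer, 1970; annotated re-edition by P. Gille and P. Polo.

\end{thebibliography}

\end{document}
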